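# A Short Proof of Source-Channel Separation in Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tian, Chen, Diggavi and Shamai showed that separate source and channel coding is optimal for correlated sources on a network of point-to-point channels, and for independent unicast sources on a general network. We derive both results from Shannon's point-to-point theorems. The new step concerns the first and harder result. Seen from a single channel use, the rest of the network is a distortion measure, so an ordinary rate-distortion code can take the place of that channel use. Removing the channel uses one at a time proves the theorem, with no channel simulation, no Markov lemma and no typicality of network histories. Short proofs of the approximate optimality results for multicast are also included.

## I. Introduction

On a single link, Shannon's theorems [1], [2] allow compression and error correction to be designed independently at no asymptotic cost. In a network this can fail. The main result of Tian, Chen, Diggavi and Shamai [3] is that it remains true in two broad settings, even though the regions involved are unknown. Since the result is so general, one may ask:

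- Does its proof need any multiuser coding technique?
- Do relays and cycles need any separate analysis?

We show that the answer to both questions is no.

More precisely, the first setting is *distributed network joint source-channel coding* (DNJSCC), with correlated sources and independent point-to-point channels. The second is *joint source-channel multiple unicast with distortions* (JSCMUD), with independent sources, one destination for each, and an arbitrary memoryless network. We prove both optimality theorems in full. We also treat *joint source-channel multiple multicast with distortions* (JSCMMD), where separation is approximately optimal.

Earlier proofs for DNJSCC follow Koetter, Effros and Médard [4]. They run many copies of a joint code side by side and imitate every channel use across this one set of copies. The first imitation makes the copies dependent, and the work lies in controlling that dependence afterwards. In [3] this takes three families of error events and the uniform Markov lemma. Jalali and Effros [5] use an induction on the joint types of entire histories. One can instead invoke a channel simulation theorem [6], [7], as in the short proof of network equivalence by Xiang and Kim [8]; the work is then done by that theorem.

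We also use parallel copies, but take fresh independent copies of the *whole current code* before each replacement. There is then no dependence to control, and the channel law need not be reproduced at all. The closest earlier idea is in [5], where the distortion after replacing the first channel use is written as a linear function of the empirical input-output distribution. Our contribution is to turn this into a step that can be repeated unchanged and needs only the rate-distortion theorem. Absorbing unobserved variables into a distortion measure is a device from indirect source coding [9].

For JSCMUD and JSCMMD the underlying ideas are those of [3], and we only shorten the analysis. Viewing a joint code as a channel also appears in [10]–[12], and the rate-loss estimate goes back to Zamir [13].

Section II gives examples, and Section III the definitions. The three problems are treated in Sections IV, V and VI, and Section VII concludes.

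## II. Three Examples

The examples are for orientation and are not used in the proofs.

### A. An Example for DNJSCC

Node 1 sends a symbol $X$ to node 2, which receives $Y$ and replies over a second noisy channel. Each node then estimates the other's source. Let $\rho(x,y)$ be the expected final distortion at one of the nodes when $x$ is sent and $y$ is delivered. The reply, its noise and the decoder are all averaged into $\rho$.

The first channel therefore serves only to reproduce the "source" $X$ with "distortion" $\mathbb E\rho(X,Y)$. Over many copies, a rate-distortion code does as well with $I(X;Y)$ bits per copy. We regard the result as a single new code, with one noisy transmission left, and repeat the argument.

### B. An Example for JSCMUD

Two independent sources share an interference channel. Feed a joint code with random codewords that have the law of the sources. The code cannot tell the difference, so user $i$ sees a point-to-point channel from $S_i^m$ to $\hat S_i^m$. Its mutual information is at least the number of bits needed to compress $S_i^m$ to the same distortion.

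### C. An Example for JSCMMD

Suppose that one of these sources has two destinations, one needing a finer reconstruction than the other. We now generate the input of the joint code in stages: a very noisy version of the source, a less noisy version, and the source itself. Each of the first two stages carries a message, and each is again a point-to-point problem.

## III. Notation and Definitions

The models are those of [3]. Sources are memoryless and independent of the channels. Except in Theorem 4, source and channel alphabets are finite and distortion measures take values in $[0,d_{\max}]$. The distortion of a reconstruction $\hat S^m$ is $\frac1m\sum_t\mathbb E\,d(S(t),\hat S(t))$. There are $\kappa>0$ channel uses per source sample. Logarithms are binary, and vector inequalities are entrywise.

### A. Definitions for DNJSCC

Each edge $e$ of a finite directed graph $(\mathcal V,\mathcal E)$ carries a memoryless channel of capacity $C_e>0$. These channels are independent. Node $i$ observes $S_i$, and the sources may be correlated. A *demand* is a pair consisting of a source and a node that must reconstruct it.

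**Definition 1.** An $(m,n)$ *joint code* has $n$ rounds. In each round, node $i$ chooses the inputs of its outgoing channels from $S_i^m$ and the outputs it received in earlier rounds. At the end it forms its reconstructions from $S_i^m$ and all the outputs it received. A vector $\vec D$, indexed by the demands, belongs to $\mathcal D_{dis}$ if for every $\epsilon>0$ and all large $m$, some code with $n\le\kappa m$ has distortions at most $\vec D+\epsilon$.

**Definition 2.** A *network source code* with $l$ sessions is an $(m,l)$ joint code for the network in which edge $e$ is noiseless with $L_e$ letters. We write $\vec D\in\mathcal D^*_{dis}$ if for every $\epsilon>0$ there is an $l$ such that, for all large $m$, some such code has distortions at most $\vec D+\epsilon$ and

$$\frac lm\log L_e\le\kappa C_e+\epsilon,\qquad e\in\mathcal E .$$

### B. Definitions for JSCMUD and JSCMMD

The network is now one memoryless channel $P(y_1,\dots,y_N|x_1,\dots,x_N)$, with input $x_j$ and output $y_j$ at node $j$. The sources $S_1,\dots,S_M$ are independent, and each may be present at several nodes. Joint codes and achievability are as in Definition 1, with each node using all the sources it holds. The achievable region is $\mathcal D_{uni}$ when each source has one destination, and $\mathcal D_{mul}$ in general.

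**Definition 3.** Replace the unicast sources by independent uniform messages of sizes $L_i$. The capacity region $\mathcal C_{uni}$ consists of the $\vec R\ge0$ such that, for every $\epsilon>0$ and all large $n$, some length-$n$ code has $\frac1n\log L_i\ge R_i-\epsilon$ for all $i$ and error probability at most $\epsilon$. Writing $\mathsf R_i(\cdot)$ and $\mathsf D_i(\cdot)$ for the rate-distortion and distortion-rate functions of $S_i$, let

$$\mathcal D^*_{uni}=\bigcup_{\vec R\in\mathcal C_{uni}}\{\vec D: D_i\ge\mathsf D_i(\kappa R_i)\text{ for all }i\}.$$

For multicast, number the $K_i$ destinations of $S_i$ so that $D_{i,1}\ge\dots\ge D_{i,K_i}$, and call this ordering $\vec O$. Replace $S_i$ by $K_i$ messages, of which destination $k$ must decode the first $k$. This defines a capacity region $\mathcal C_{mul}$ in the same way. Both capacity regions are closed, and lowering a rate keeps a vector inside them.

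## IV. Optimality of Separation for DNJSCC

**Theorem 1.** $\mathcal D_{dis}=\mathcal D^*_{dis}$.

We need the direct part of Shannon's rate-distortion theorem, for finitely many distortion measures. Its textbook proof is recalled at the end of the section.

**Lemma 1.** *Let $(X,Y)$ have finite alphabets, let $\rho_1,\dots,\rho_q$ be real functions on $\mathcal X\times\mathcal Y$, and let $\delta>0$. There are an integer $b$ and a map $g=(g_1,\dots,g_b):\mathcal X^b\to\mathcal Y^b$, taking at most $2^{b(I(X;Y)+\delta)}$ values, such that for independent copies $X_1,\dots,X_b$ of $X$,*

$$\frac1b\sum_{v=1}^b\mathbb E\,\rho_a\big(X_v,g_v(X^b)\big)\le\mathbb E\,\rho_a(X,Y)+\delta,\qquad a=1,\dots,q. \tag{1}$$

*Proof of Theorem 1.*

**The direction $\mathcal D_{dis}\supseteq\mathcal D^*_{dis}$:** Let $\vec D\in\mathcal D^*_{dis}$ and $0<\eta<1$. Choose $0<\epsilon\le\eta$ with $(1-\eta)(\kappa C_e+\epsilon)<\kappa C_e$ for all $e$, and take $l$ from Definition 2. Apply the source code to the first $\lfloor(1-\eta)m\rfloor$ samples and guess the others.

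Give each session $\lfloor\kappa m/l\rfloor$ channel uses. The rate on each edge then stays a fixed amount below capacity. By the channel coding theorem with maximal error probability, all $l|\mathcal E|$ indices arrive correctly with probability tending to one. The distortions are at most $\vec D+\eta+\eta d_{\max}+o(1)$, and $\eta$ is arbitrary.

**The direction $\mathcal D_{dis}\subseteq\mathcal D^*_{dis}$:** Call a pair $(e,t)$, consisting of an edge and a round, a *slot*. A *hybrid code* is an $(m,n)$ code as in Definition 1, except that each slot has its own finite channel, used once and independently of the others. The *load* of a slot is the capacity of its channel divided by $m$. A noiseless slot with $L$ letters thus has load $\frac1m\log L$. The following lemma is proved below.

**Lemma 2.** *Given a hybrid code, a slot $\sigma$ and $\delta>0$, there is a hybrid code with the same number of rounds in which*

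- *$\sigma$ is noiseless, and its load has grown by at most $\delta$;*
- *every other slot keeps its load, and stays noiseless if it was so;*
- *every distortion has grown by at most $\delta$.*

Let $\vec D\in\mathcal D_{dis}$, and fix a joint code with $1\le n\le\kappa m$ and distortions at most $\vec D+\epsilon$. It is a hybrid code in which slot $(e,t)$ has load $C_e/m$. Apply Lemma 2 to each slot in turn, with $\delta=\epsilon/(n|\mathcal E|)$.

The final code has some source length $m'$, only noiseless slots, and distortions at most $\vec D+2\epsilon$. Let $L_e$ be the size of its largest alphabet on edge $e$. It is then a network source code with $n$ sessions, and

$$\frac n{m'}\log L_e\le n\Big(\frac{C_e}m+\delta\Big)\le\kappa C_e+\epsilon .$$

For any larger source length $m''$, run $\lfloor m''/m'\rfloor$ copies in the same $n$ sessions and guess the remaining samples. The rates do not increase, and the distortions grow by at most $d_{\max}m'/m''$. Hence $\vec D\in\mathcal D^*_{dis}$. ∎

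*Proof of Lemma 2.*

**The distortion measure:** Write the output of each slot as a function of its input and an independent noise variable. Let $\omega$ consist of all source blocks and the noise variables of all slots other than $\sigma$. Let $X$ and $Y$ be the input and output of $\sigma$. By causality $X$ is a function of $\omega$. Since the noise of $\sigma$ is independent of $\omega$, we have the Markov chain $\omega\leftrightarrow X\leftrightarrow Y$.

If the output of $\sigma$ is forced to be $y$, then $(\omega,y)$ determines the entire run of the code. Let $\Delta_a(\omega,y)$ be the resulting per-sample distortion of demand $a$, and define

$$\rho_a(x,y)=\mathbb E\,[\Delta_a(\omega,y)\mid X=x],$$

with $\rho_a(x,y)=0$ if $P(X=x)=0$. By the Markov chain, the given code has distortions

$$\mathbb E\,\Delta_a(\omega,Y)=\mathbb E\,\rho_a(X,Y). \tag{2}$$

**The new code:** Take $b$ and $g$ from Lemma 1. Run $b$ copies of the given code side by side on consecutive source blocks. In each slot other than $\sigma$, use the $b$-fold product of its channel. Capacity and source length are both multiplied by $b$, so the load is unchanged. A product of noiseless channels is noiseless.

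In slot $\sigma$, the sender computes the inputs $X_1,\dots,X_b$ of the copies and sends the index of $g(X^b)$ noiselessly. The receiver passes $g_v(X^b)$ to copy $v$ as its channel output. The new load is at most $(I(X;Y)+\delta)/m$, which exceeds the old load by at most $\delta$.

**Distortion analysis:** The variables $\omega_1,\dots,\omega_b$ of the copies are independent, and $X_v$ is a function of $\omega_v$. Given $X^b=x^b$, the symbol $g_v(X^b)$ is therefore fixed, and $\omega_v$ has the law of $\omega$ given $X=x_v$. So copy $v$ has distortions

$$\mathbb E\,\Delta_a\big(\omega_v,g_v(X^b)\big)=\mathbb E\,\rho_a\big(X_v,g_v(X^b)\big).$$

Average over $v$ and apply (1) and (2). ∎

*Proof of Lemma 1* (cf. [14, Ch. 9]). Put $I=I(X;Y)$ and $\gamma=2^{b(I+\delta/2)}$. Say that $y^b$ *matches* $x^b$ if $P(y^b|x^b)\le\gamma P(y^b)$ and $\frac1b\sum_v\rho_a(x_v,y_v)\le\mathbb E\rho_a(X,Y)+\delta/2$ for all $a$. Let $p(x^b)$ be the probability of a match under $P(\cdot|x^b)$. By the law of large numbers, $p(X^b)\to1$ in probability.

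Draw $L=\lfloor2^{b(I+\delta)}\rfloor$ independent words from $P_Y^b$. Each matches $x^b$ with probability at least $p(x^b)/\gamma$. So the probability that none matches $X^b$ is at most $\mathbb E\exp(-Lp(X^b)/\gamma)\to0$. Fix a list that does at least this well. Let $g$ choose a matching word if there is one, and the first word otherwise. Since the $\rho_a$ are bounded, (1) holds for large $b$. ∎

## V. Optimality of Separation for JSCMUD

**Theorem 2.** $\mathcal D_{uni}=\mathcal D^*_{uni}$.

Here we need Shannon's channel coding theorem in its random coding form.

**Lemma 3.** *Let $(Z,Y)$ be a pair of random variables, and let $0<R<I(Z;Y)$ or $R=0$. Draw $\lceil2^{bR}\rceil$ independent words from $P_Z^b$ and choose one uniformly. Suppose that the chosen word and an observation $Y^b$ have joint law $P_{ZY}^b$, and are together independent of the chosen index and the other words. Then the index can be recovered from $Y^b$ and the codebook with error probability tending to zero as $b\to\infty$.*

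*Proof of Theorem 2.*

**The direction $\mathcal D_{uni}\supseteq\mathcal D^*_{uni}$:** Let $\vec R\in\mathcal C_{uni}$ and $\eta>0$. Take a channel code as in Definition 3 with $n=\lfloor\kappa m\rfloor$. For small $\epsilon$ and large $m$, the rate-distortion theorem and the continuity of $\mathsf D_i$ give source codes with $L_i$ indices and distortions at most $\mathsf D_i(\kappa R_i)+\eta$.

Add an independent uniform shift modulo $L_i$ to each index, and subtract it at the destination. The messages become independent and uniform, so some fixed choice of shifts gives error probability at most $\epsilon$. The distortions are then at most $\mathsf D_i(\kappa R_i)+\eta+\epsilon d_{\max}$.

**The direction $\mathcal D_{uni}\subseteq\mathcal D^*_{uni}$:** Let $\vec D\in\mathcal D_{uni}$, and fix a joint code with $1\le n\le\kappa m$ and distortions at most $\vec D+\epsilon$. The converse of the rate-distortion theorem gives

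$$I_i:=I(S_i^m;\hat S_i^m)\ge m\,\mathsf R_i(D_i+\epsilon)\ge\frac n\kappa\,\mathsf R_i(D_i+\epsilon). \tag{3}$$

For each $i$, draw an independent codebook as in Lemma 3 with $Z=S_i^m$. Run the joint code $b$ times in succession, with the word selected by message $i$ in place of source $i$. The selected words have exactly the joint law of the sources, and the run depends on the messages and codebooks only through these words. Hence Lemma 3 applies to each $i$, with $Y=\hat S_i^m$.

The sum of the $M$ error probabilities tends to zero, and so it does for some fixed sequence of codebooks. Lengths that are not multiples of $n$ are reached by idling. Thus $(I_i/n)_i\in\mathcal C_{uni}$. Using (3) and the continuity of $\mathsf R_i$, and letting $\epsilon\to0$, we get $(\mathsf R_i(D_i)/\kappa)_i\in\mathcal C_{uni}$. Hence $\vec D\in\mathcal D^*_{uni}$. ∎

*Proof of Lemma 3* (threshold decoding [15]). The case $R=0$ is trivial. Mutual information is a supremum over finite quantizations, which the decoder can apply, so we may assume finite alphabets. Choose $R<R'<I(Z;Y)$, and look for a unique word with $P(Y^b|z^b)/P(Y^b)>2^{bR'}$. The chosen word passes with probability tending to one, by the law of large numbers. For any other word the ratio has mean one. By Markov's inequality, the probability that some other word passes is at most $2^{b(R-R')}\to0$. ∎

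## VI. Approximate Optimality of Separation for JSCMMD

Each source now takes values in an Abelian group, and $d(s,\hat s)=d(s-\hat s)$. As in [13], let

$$C(D,U)=\sup\{I(X;X+U): X\text{ independent of }U,\ \mathbb E\,d(X)\le D\}.$$

For each source with $K_i>1$ and each $k$, a genie provides a common noiseless link from the source to destinations $k,\dots,K_i$. This link carries $R^*_{i,k}$ bits per source sample. Sources with $K_i=1$ get no link.

Let $\mathcal D^{**}_{mul}(\vec O,\vec R^*)$ be the set of distortions that can be approached on the enlarged network by combining successive refinement codes with channel codes for the nested messages of Section III-B. This set is closed. It contains $\vec D$ whenever, for some $\vec R\in\mathcal C_{mul}$, each $S_i$ can be successively refined to the distortions $D_{i,k}$ at the incremental rates $\kappa R_{i,k}+R^*_{i,k}$.

**Theorem 3.** *Let $\vec D\in\mathcal D_{mul}$. For each source with $K_i>1$, let $U_{i,k}=V_{i,k}+\dots+V_{i,K_i}$, where the $V_{i,k}$ are independent and $\mathbb E\,d(-U_{i,k})\le D_{i,k}$. Then $\vec D\in\mathcal D^{**}_{mul}(\vec O,\vec R^*)$ for $R^*_{i,k}=C(D_{i,k},U_{i,k})$.*

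*Remark:* The condition in [3] is written with $d(U_{i,k})$. The proof there takes $d(U)$ to be the distortion of the reconstruction $S+U$, and so tacitly uses $d(u)=d(-u)$. For such $d$ the two statements coincide.

**Theorem 4.** *For real sources with finite second moments and squared error, every $\vec D\in\mathcal D_{mul}$ lies in $\mathcal D^{**}_{mul}(\vec O,\vec R^*)$, where $R^*_{i,k}=1/2$ for each source with $K_i>1$.*

As in [3], we use the successive refinement theorem. It states that if $\mathbb E\,d(S,B_k)\le D_k$ for all $k$, then these distortions are achievable at the incremental rates $I(S;B_k|B_1,\dots,B_{k-1})$. See [16] for finite alphabets, and [17] for a version that covers the sources of Theorem 4.

*Proof of Theorem 3.* Fix a joint code with $1\le n\le\kappa m$ and distortions at most $\vec D+\epsilon$. Sources with one destination are handled as in Section V. Consider any other source, and drop the index $i$.

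**Source code:** Put $A_k=S^m+U_k^m$, with noise that is memoryless and independent of everything else, and let $A_0$ be constant. For each destination $j$ we have the Markov chain

$$A_1\leftrightarrow\dots\leftrightarrow A_K\leftrightarrow S^m\leftrightarrow\hat S_j^m .$$

Taking $B_k=S+U_k$ shows that the distortions $D_k$ are achievable at the rates $r_k=\frac1mI(A_k;S^m|A_{k-1})$. We shall use the following bound.

**Lemma 4.** *For $j\ge k$, we have $I(A_k;\hat S_j^m|A_{k-1})\ge m\,[r_k-C(D_k+\epsilon,U_k)]$.*

**Channel code:** Generate the chain from independent uniform variables $Z_1,\dots,Z_{K+1}$ on $[0,1]$, as

$$A_k=f_k(A_{k-1},Z_k),\qquad S^m=f_{K+1}(A_K,Z_{K+1}).$$

Give message $k$ an independent codebook as in Lemma 3 with $Z=Z_k$, and draw a single word for $Z_{K+1}$. Apply the maps $f_k$ coordinatewise to the selected words to obtain $b$ source blocks. Do this for all sources, and run the joint code $b$ times. Its inputs again have exactly the law of the sources.

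Destination $j$ decodes messages $1,\dots,j$ in order. If the first $k-1$ are correct, it knows the $b$ copies of $A_{k-1}$. It then uses the decoder of Lemma 3 with $Y=(\hat S_j^m,A_{k-1})$, for which

$$I(Z_k;Y)=I(Z_k;\hat S_j^m|A_{k-1})\ge I(A_k;\hat S_j^m|A_{k-1}).$$

A first error requires one of these finitely many decoders to fail on the true $A_{k-1}$, so the total error probability tends to zero. Fix good codebooks. By Lemma 4 and $m/n\ge1/\kappa$, the rates

$$R_k=\tfrac1\kappa\max\{0,\;r_k-C(D_k+\epsilon,U_k)\}$$

are achievable, simultaneously for all sources.

**Finishing the proof:** On a finite group, $C(\cdot,U_k)$ is right-continuous by compactness. Since $\mathcal C_{mul}$ is closed, we may let $\epsilon\to0$. The limiting rates satisfy $\kappa R_k+R_k^*\ge r_k$, as required. ∎

*Proof of Lemma 4.* Write $\hat S=\hat S_j^m$ and $E=S^m-\hat S$. By the chain rule and the Markov chain above,

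$$\begin{aligned}
mr_k-I(A_k;\hat S|A_{k-1})&=I(A_k;S^m|\hat S,A_{k-1})\\
&\le I(A_{k-1},A_k;S^m|\hat S)=I(A_k;S^m|\hat S)\\
&=I(E+U_k^m;E|\hat S)\le I(E+U_k^m;E).
\end{aligned}$$

The last step holds because $U_k^m$ is independent of $(E,\hat S)$. The final term is the information across $m$ uses of a memoryless additive channel, whose input has average cost at most $D_j+\epsilon\le D_k+\epsilon$. By memorylessness and concavity in the input law, it is at most $mC(D_k+\epsilon,U_k)$. ∎

*Proof of Theorem 4.* Since $\mathcal D^{**}_{mul}$ is closed, we may assume that all entries of $\vec D$ are positive. The functions $\mathsf R_i$ are finite and continuous there. Take $V_k$ to be centered Gaussian with variance $D_k-D_{k+1}$, where $D_{K+1}=0$. Then the $r_k$ are finite, and

$$C(D_k+\epsilon,U_k)=\tfrac12\log(2+\epsilon/D_k)\to\tfrac12\qquad(\epsilon\to0).$$

The rest of the proof of Theorem 3 applies unchanged.

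Channel errors remain harmless although $d$ is unbounded. If a fixed source code is repeated within a long channel block, its reconstructions are bounded. The block-averaged squared errors are then uniformly integrable, so an event of vanishing probability adds vanishing distortion. ∎

## VII. Concluding Remarks

Each optimality theorem reduces to a point-to-point theorem. In DNJSCC, the network around one channel use acts as a distortion measure. In JSCMUD, the network around one source acts as a channel. Two features of the first reduction are worth noting.

- **Generality:** The proof of Theorem 1 never uses finiteness of the source alphabets. It applies to any bounded additive distortion measure, including one that depends on several sources and reconstructions.
- **Block length:** The source length is multiplied once for every slot. This does not affect the achievable region, but the argument is not suited to sharp finite-length bounds.
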